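\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{A Short Construction of Associative 3-folds\\ by Evolution Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

This paper gives an elementary proof of Lotay's theorem
\cite[Theorem 5.6]{Lotay}, which produces an explicit 12-dimensional
family of associative 3-folds in $\R^7$. The family extends one of
special Lagrangian 3-folds in $\C^3$ found by Joyce
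\cite[\S11]{JoyEv}. The original proof has two substantial parts. An
evolution equation is shown to sweep out associative 3-folds, using the
Cartan--K\"ahler and Cauchy--Kowalevsky Theorems, and a $7\times7$
matrix depending on parameters is then diagonalised with Maple. We
replace the first part by a remark about the cross product, and the
second by three formulae, each checked in a few lines. These also give
closed expressions for the constants in the theorem, which are defined
in \cite{Lotay} only as entries of eigenvectors.

In \S\ref{cross} we collect the linear algebra that we need, all of
which goes back to Harvey and Lawson \cite{HarLaw}. In \S\ref{evol} we
introduce the evolution equation and apply it to quadratic maps. The
equation, the ansatz and the resulting system of ordinary differential
equations are those of \cite{JoyEv} and \cite{Lotay}, and the equation
is known in physics as that of self-dual membranes \cite{FloLeo}.

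The system is solved in \S\ref{solve}, which ends with the main result,
Theorem \ref{main}. The new point is that, after a rescaling, its linear
part is symmetric in three numbers $a_1,a_2,a_3$ with sum zero, and has
solutions which are polynomials of low degree in these numbers.

Lotay's paper has a second main result \cite[Theorem 6.7]{Lotay}, which
characterises the non-planar ruled associative 3-folds. We give a short
proof of this too, in \S\ref{rul}, independently of \S\ref{evol} and
\S\ref{solve}.

\section{The Cross Product and Associative 3-folds}
\label{cross}

Throughout, $(j,k,l)$ denotes a cyclic permutation of $(1,2,3)$. We
identify $\R^7$ with $\R\oplus\C^3$, using the coordinates $x_1$ and
$z_j=x_{2j}+ix_{2j+1}$, and write $g$ for the Euclidean metric.

\begin{dfn}
The $\mathrm{G}_2$ \emph{3-form} on $\R^7$ is
\[
\varphi=dx_1\wedge(dx_2\wedge dx_3+dx_4\wedge dx_5+dx_6\wedge dx_7)
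+\Re(dz_1\wedge dz_2\wedge dz_3),
\]
and the \emph{cross product} is defined by
$g(\bu\times\bv,\bw)=\varphi(\bu,\bv,\bw)$. An oriented 3-plane is
\emph{associative} if $\varphi$ restricts to its volume form. As in
\cite{Lotay}, a \emph{3-fold} is immersed and may be singular on a set
of measure zero; it is \emph{associative} if its tangent planes are.
\end{dfn}

For $u,v\in\C^3$, let $u\cdot v=\sum u_jv_j$ and
$(u\wedge v)_j=u_kv_l-u_lv_k$. Reading off from $\varphi$, the cross
product of $\bu=(u_0,u)$ and $\bv=(v_0,v)$ is
\begin{equation}\label{product}
\bu\times\bv=\bigl(\Im(\bar u\cdot v),\;iu_0v-iv_0u+\ov{u\wedge v}\,\bigr).
\end{equation}
It is orthogonal to $\bu$ and $\bv$, as $\varphi$ is alternating.

\begin{prop}\label{planes}
We have $|\bu\times\bv|^2=|\bu|^2|\bv|^2-g(\bu,\bv)^2$. If $\bu,\bv$ are
linearly independent, then $(\bu,\bv,\bu\times\bv)$ is an oriented basis
of an associative 3-plane. Every associative 3-plane is closed under the
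cross product.
\end{prop}

\begin{proof}
Neither side of the identity changes if we rotate the pair $(\bu,\bv)$,
so we may take $v_0=0$. The terms $iu_0v$ and $\ov{u\wedge v}$ in
\eqref{product} are orthogonal, and the identity follows from
$|u\wedge v|^2=|u|^2|v|^2-|\bar u\cdot v|^2$. For orthonormal
$\bu,\bv,\bw$ we deduce that $g(\bu\times\bv,\bw)\le1$, with equality
exactly when $\bw=\bu\times\bv$. This gives both remaining claims.
\end{proof}

\section{The Evolution Equation}
\label{evol}

Let $(y_1,y_2,t)$ be coordinates on $\R^3$.

\begin{prop}\label{sweep}
Suppose that a smooth map $F:\R^3\to\R^7$ satisfies
\begin{equation}\label{evolve}
\frac{\partial F}{\partial t}=
\frac{\partial F}{\partial y_1}\times\frac{\partial F}{\partial y_2}\,.
\end{equation}
Then, wherever $\partial F/\partial t\neq0$, the map $F$ is an immersion
with associative tangent planes.
\end{prop}

\begin{proof}
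At such a point $\bu=\partial F/\partial y_1$ and
$\bv=\partial F/\partial y_2$ are linearly independent, and the three
partial derivatives are $\bu,\bv,\bu\times\bv$. Apply Proposition
\ref{planes}.
\end{proof}

Equation \eqref{evolve} is noted in \cite[\S5.1]{Lotay}, where it is used
to locate singular points. Proposition \ref{sweep} shows that it also
accounts for associativity, with no need for real analyticity or for an
extension theorem.

Given smooth functions $x,y,z:\R\to\R$ and $w_j,p_j,q_j,r_j:\R\to\C$ of
$t$, we now take
\begin{equation}\label{ansatz}
F(y_1,y_2,t)=\begin{pmatrix}
y_1y-y_2x+z\\[2pt]
\frac12(y_1^2+y_2^2)w_1+y_1p_1+y_2q_1+r_1\\[2pt]
\frac12(y_1^2-y_2^2)w_2+y_1p_2-y_2q_2+r_2\\[2pt]
y_1y_2w_3+y_1q_3+y_2p_3+r_3
\end{pmatrix}\in\R\oplus\C^3.
\end{equation}
Set $\epsilon_1=1$ and $\epsilon_2=\epsilon_3=-1$.

\begin{prop}\label{odes}
The map \eqref{ansatz} satisfies \eqref{evolve} if and only if
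\begin{equation}\label{top}
\frac{dw_j}{dt}=2\epsilon_j\,\ov{w_kw_l},
\end{equation}
both $(x,p_1,p_2,p_3)$ and $(y,q_1,q_2,q_3)$ solve the linear system
\begin{equation}\label{linear}
\frac{dx}{dt}=\Im\sum_j\epsilon_j\bar w_jp_j,\qquad
\frac{dp_j}{dt}=ixw_j+\epsilon_j(\ov{w_kp_l}+\ov{w_lp_k}),
\end{equation}
and
\begin{equation}\label{quad}
\frac{d}{dt}\begin{pmatrix}z\\r_1\\r_2\\r_3\end{pmatrix}=
\begin{pmatrix}
\Im(\bar p_1q_1-\bar p_2q_2-\bar p_3q_3)\\
ixp_1+iyq_1+\ov{p_2p_3}+\ov{q_2q_3}\\
ixp_2-iyq_2-\ov{p_3p_1}+\ov{q_3q_1}\\
ixq_3+iyp_3-\ov{p_1q_2}-\ov{p_2q_1}
\end{pmatrix}.
\end{equation}
\end{prop}

\begin{proof}
With $P_j=p_j+y_1w_j$ and $Q_j=q_j+y_2w_j$,
\[
\frac{\partial F}{\partial y_1}=(y,P_1,P_2,Q_3),\qquad
\frac{\partial F}{\partial y_2}=(-x,Q_1,-Q_2,P_3).
\]
By \eqref{product}, their cross product is the right-hand side of
\eqref{quad} with $P_j,Q_j$ in place of $p_j,q_j$. Compare this with
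$\partial F/\partial t$ as a polynomial in $y_1,y_2$. The terms of degree
two, one and zero give \eqref{top}, the two copies of \eqref{linear},
and \eqref{quad} respectively.
\end{proof}

\section{Solving the Equations}
\label{solve}

Fix $\alpha_1,\alpha_2,\alpha_3>0$ with
$\alpha_1^{-2}=\alpha_2^{-2}+\alpha_3^{-2}$, and let
\begin{equation}\label{as}
a_j=-\epsilon_j\frac{\alpha_k\alpha_l}{\alpha_j}\,,\qquad
\lambda=\sqrt{a_2^2-a_1a_3}\,.
\end{equation}
Then $a_1<0<a_2,a_3$, so $\lambda>0$, and $a_1+a_2+a_3=0$. It follows
that $a_j^2-a_ka_l=-(a_1a_2+a_2a_3+a_3a_1)$ is independent of $j$, and so
\begin{equation}\label{ids}
\epsilon_j\alpha_j^2=a_ka_l=a_j^2-\lambda^2,\qquad
\sum_ja_j^2=2\lambda^2.
\end{equation}
Following \cite[Theorem 9.3]{JoyEv}, we take
\begin{equation}\label{ws}
2w_1=i\alpha_1e^{ia_1t},\qquad 2w_2=\alpha_2e^{ia_2t},\qquad
2w_3=\alpha_3e^{ia_3t}.
\end{equation}
Since $8w_1w_2w_3=i\alpha_1\alpha_2\alpha_3$ and $4|w_j|^2=\alpha_j^2$,
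we have $2\epsilon_j\ov{w_kw_l}=ia_jw_j$, which is \eqref{top}.

To solve \eqref{linear}, put $p_j=2w_j\zeta_j$ with
$\zeta_j=\xi_j+i\eta_j$, and let a dot denote $2\,d/dt$. The identity
$2\epsilon_j\ov{w_kw_l}=ia_jw_j$ turns the equation for $p_j$ into
\[
\dot\zeta_j=i\bigl(x-2a_j\zeta_j+a_j(\bar\zeta_k+\bar\zeta_l)\bigr).
\]
Hence, using \eqref{ids} in the equation for $x$, the system
\eqref{linear} is equivalent to
\begin{equation}\label{sym}
\dot x=\sum_ja_ka_l\eta_j,\quad
\dot\xi_j=a_j\Bigl(\eta_j+\sum_m\eta_m\Bigr),\quad
\dot\eta_j=x+a_j\Bigl(\sum_m\xi_m-3\xi_j\Bigr).
\end{equation}

\begin{prop}\label{modes}
The following solve \eqref{sym}, and together they span its space of
solutions:
\begin{itemize}
\item[\rm(i)] $x=0$, $\xi_j=A$ and $\eta_j=0$, where $A\in\R$;
\item[\rm(ii)] $x=f\sum_m\kappa_ma_m^2$, $\xi_j=\kappa_ja_jf$ and
$\eta_j=\kappa_j\dot f$, where $\ddot f=-\lambda^2f$ and the $\kappa_j$
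are real constants with sum zero;
\item[\rm(iii)] $x=0$, $\xi_j=a_j(a_j^2+2\lambda^2)h$ and
$\eta_j=a_j^2\dot h$, where $\ddot h=-9\lambda^2h$.
\end{itemize}
\end{prop}

\begin{proof}
Case (i) is clear. In (ii), the first two equations of \eqref{sym} hold
because $a_ka_l=a_j^2-\lambda^2$ and $\sum\kappa_m=0$. The third holds
because
\[
\sum_m\kappa_ma_m(a_m+a_j)=2a_j^2\kappa_j-a_ka_l(\kappa_k+\kappa_l)
=(3a_j^2-\lambda^2)\kappa_j.
\]
In (iii), the first equation is $a_1a_2a_3\sum a_j=0$ and the second
follows from $\sum a_j^2=2\lambda^2$. For the third, \eqref{ids} gives
$\xi_j=(3\lambda^2a_j+a_1a_2a_3)h$, so that
$\sum\xi_m-3\xi_j=-9\lambda^2a_jh$.

The three types have different frequencies, and span spaces of dimension
$1$, $4$ and $2$. As \eqref{sym} has seven real unknowns, there are no
further solutions.
\end{proof}

Let $E=e^{i\lambda t/2}$. Taking $f=2\Re(BE)$ in (ii) and $h=2\Re(DE^3)$
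in (iii), for $B,D\in\C$, gives respectively
\begin{equation}\label{zetas}
\begin{split}
\zeta_j&=\kappa_j(a_j-\lambda)BE+\kappa_j(a_j+\lambda)\bar BE^{-1},\\
\zeta_j&=a_j(a_j-\lambda)(a_j-2\lambda)DE^3
+a_j(a_j+\lambda)(a_j+2\lambda)\bar DE^{-3}.
\end{split}
\end{equation}
With the choices $\kappa=(1,0,-1)$ and $\kappa=(0,1,-1)$ in mind, we
define
\begin{equation}\label{consts}
\begin{gathered}
b_1=a_1^2-a_3^2,\qquad b_2=\alpha_1(a_1-\lambda),\qquad
b_4=\alpha_1(a_1+\lambda),\\
c_1=a_2^2-a_3^2,\qquad c_2=\alpha_2(a_2-\lambda),\qquad
c_4=\alpha_2(a_2+\lambda),\\
b_3=c_3=-\alpha_3(a_3-\lambda),\qquad b_5=c_5=-\alpha_3(a_3+\lambda),\\
d_j=\alpha_ja_j(a_j-\lambda)(a_j-2\lambda),\qquad
d_{j+3}=\alpha_ja_j(a_j+\lambda)(a_j+2\lambda).
\end{gathered}
\end{equation}
We can now state and prove the main result.

\begin{thm}[Lotay]\label{main}
Let $\alpha_1,\alpha_2,\alpha_3>0$ satisfy
$\alpha_1^{-2}=\alpha_2^{-2}+\alpha_3^{-2}$, use the notation of
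\eqref{as}, \eqref{ws} and \eqref{consts}, and let
$E=e^{i\lambda t/2}$. For any $B,C,D,B',C',D'\in\C$, set
\begin{align*}
x&=2\Re\bigl((Bb_1+Cc_1)E\bigr),\\
p_1&=ie^{ia_1t}\bigl(Bb_2E+\bar Bb_4E^{-1}+Dd_1E^3+\bar Dd_4E^{-3}\bigr),\\
p_2&=e^{ia_2t}\bigl(Cc_2E+\bar Cc_4E^{-1}+Dd_2E^3+\bar Dd_5E^{-3}\bigr),\\
p_3&=e^{ia_3t}\bigl((Bb_3+Cc_3)E+(\bar Bb_5+\bar Cc_5)E^{-1}
+Dd_3E^3+\bar Dd_6E^{-3}\bigr),
\end{align*}
define $y,q_1,q_2,q_3$ by the same formulae with $B',C',D'$ in place of
$B,C,D$, and obtain $z,r_1,r_2,r_3$ by integrating \eqref{quad}. Then the
image $M$ of the map $F:\R^3\to\R^7$ in \eqref{ansatz} is an associative
3-fold.
\end{thm}

\begin{proof}
By \eqref{zetas}, the terms in $B$, $C$ and $D$ are the solutions (ii)
with $\kappa=(1,0,-1)$, (ii) with $\kappa=(0,1,-1)$, and (iii) of
Proposition \ref{modes}. Thus $(x,p_j)$ solves \eqref{linear}, as does
$(y,q_j)$, and $F$ satisfies \eqref{evolve} by Proposition \ref{odes}.

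Divide the first complex component of $\partial F/\partial t$ by
$ia_1w_1\neq0$ and take the real part. For fixed $t$ the result is
$\frac12(y_1^2+y_2^2)$ plus an affine function of $(y_1,y_2)$, so it
vanishes at most on a circle. Hence $\partial F/\partial t\neq0$ outside
a closed set of measure zero, and Proposition \ref{sweep} completes the
proof.
\end{proof}

Solution (i) adds a real multiple of $w_j$ to $p_j$ or $q_j$, which is
the effect of translating $y_1$ or $y_2$. Up to these translations,
Theorem \ref{main} therefore lists all solutions of \eqref{evolve} of
the form \eqref{ansatz} with $w_j$ as in \eqref{ws}.

We finish this section by checking that the family is exactly Lotay's.
In \cite[Propositions 5.4 and 5.5]{Lotay} the system \eqref{linear} is
written as $d\bv/dt=\frac i2T\bv$, for a real matrix $T$ and
$\bv=(x,\beta_1,\beta_2,\beta_3,\bar\beta_1,\bar\beta_2,\bar\beta_3)$,
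where $\beta_j=\alpha_j\zeta_j$. The constants are chosen there so that
\[
(b_1,b_2,0,b_3,b_4,0,b_5),\quad(c_1,0,c_2,c_3,0,c_4,c_5),\quad
(0,d_1,\ldots,d_6)
\]
are eigenvectors of $T$ with eigenvalues $\lambda,\lambda,3\lambda$. By
Proposition \ref{modes} and \eqref{zetas}, the values \eqref{consts} give
bases of these two eigenspaces. Since our $b_2$ and $c_4$ are nonzero,
the prescribed zero entries determine each of the three eigenvectors up
to a real factor, which can be absorbed into $B,C,D,B',C',D'$.

\section{Ruled Associative 3-folds}
\label{rul}

The result of this section is modelled in \cite{Lotay} on Joyce's work
\cite{JoyRul} on ruled special Lagrangian 3-folds. Bryant
\cite[\S3.7]{Bryant} describes those as holomorphic curves in a space of
lines, and remarks on the associative analogue. The proof in
\cite{Lotay} splits into two cases by a calculation in coordinates, and
excludes one of them by constructing infinitely many rulings with the
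Cauchy--Kowalevsky and Cartan--K\"ahler Theorems. We use instead the
equality of mixed partial derivatives.

\begin{dfn}
Let $\Sigma$ be a connected surface, and let
$\phi:\Sigma\to\mathcal{S}^6$ and $\psi:\Sigma\to\R^7$ be smooth with
$g(\phi,\psi)=0$. The image $M$ of the map
$\iota(r,\sigma)=r\phi(\sigma)+\psi(\sigma)$ on $\R\times\Sigma$ is an
\emph{r-oriented ruled 3-fold} if each line $\R\times\{\sigma\}$ contains
a point where $\iota$ is an immersion. It is \emph{planar} if it lies in
an affine 3-plane.
\end{dfn}

The condition on lines holds if $M$ is nonsingular. It also holds, for
large $r$, if $\phi$ is an immersion, as is assumed in
\cite[\S6.1]{Lotay}.

We quote three standard facts. A complex structure on the tangent bundle
of a surface is induced by local holomorphic coordinates $s+it$; we call
$(s,t)$ \emph{oriented conformal coordinates}. Smooth solutions of real
analytic elliptic systems are real analytic \cite{Morrey}. Associative
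3-folds are minimal \cite[Theorem II.4.2]{HarLaw}, and hence real
analytic where they are nonsingular. Subscripts $s,t$ will denote partial
derivatives.

\begin{thm}[Lotay]\label{ruled}
If $M$ is a non-planar r-oriented ruled associative 3-fold, then $\Sigma$
has a complex structure for which $\phi$ and $\psi$ are real analytic
and, in oriented conformal coordinates,
\begin{equation}\label{cr}
\phi_t=\phi\times\phi_s,\qquad\psi_t=\phi\times\psi_s+f\phi
\end{equation}
for a real analytic function $f$. Conversely, if any maps
$\phi:\Sigma\to\mathcal{S}^6$ and $\psi:\Sigma\to\R^7$ satisfy
\eqref{cr}, then $M$ is associative wherever $\iota$ is an immersion.
\end{thm}

When $\phi$ is an immersion, the first equation shows that the complex
structure is the one used in \cite{Lotay}, given by $\phi^*g$ and the
orientation $\varphi(\phi,\phi_s,\phi_t)>0$.

\begin{proof}
The converse follows from Proposition \ref{planes}, since \eqref{cr} says
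that $\iota_t=\iota_r\times\iota_s+f\iota_r$.

Suppose now that $M$ is associative and non-planar. Let
$J\bv=\phi\times\bv$ and write $\equiv$ for equality modulo $\phi$. The
map $J$ is skew, kills $\phi$ and is an isometry of $\phi^\perp$, so it
makes $\R^7/\langle\phi\rangle$ a complex vector space. By Proposition
\ref{planes}, each associative plane containing $\phi$ projects to a
complex line in this space.

Near any point of $\Sigma$, choose a constant $r_0$ such that $\iota$ is
an immersion along $r=r_0$. Let $\chi=r_0\phi+\psi$ and let $V$ be the
tangent plane of $M$ at $\chi$. Then $d\chi$ identifies $T\Sigma$ with
the complex line $V/\langle\phi\rangle$, so there are coordinates $(s,t)$
with $\chi_t\equiv J\chi_s$. We claim that $e=\phi_t-J\phi_s$, which is
orthogonal to $\phi$, vanishes.

If not, restrict to a disc on which $e\neq0$. At each point and for small
$\rho\neq0$, the tangent plane at $r=r_0+\rho$ contains
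$X=\chi_s+\rho\phi_s$ and $\chi_t+\rho\phi_t\equiv JX+\rho e$. It
therefore contains $e$, and so equals $\langle\phi,e,Je\rangle$. This
plane does not depend on $\rho$, so it is $V$, and $V$ contains $\phi_s$
and $\phi_t$.

For a section $\bv$ of $V$, let $N_s(\bv)$ and $N_t(\bv)$ be the
components of $\bv_s$ and $\bv_t$ in $V^\perp$. These are linear over
functions and vanish on $\phi$. They commute with $J$, because
$(J\bv)_s=J\bv_s+\phi_s\times\bv$ with $\phi_s\times\bv\in V$, likewise
for $t$, and $J$ preserves $V$ and $V^\perp$. Thus they are complex
linear maps on the line $V/\langle\phi\rangle$. From
$\chi_{st}=\chi_{ts}$ we get $N_t(\chi_s)=N_s(\chi_t)=JN_s(\chi_s)$, so
$N_t=JN_s$. From $\phi_{st}=\phi_{ts}$ we then get
\[
N_s(e)=N_s(\phi_t)-JN_s(\phi_s)=N_s(\phi_t)-N_t(\phi_s)=0.
\]
Hence $N_s=N_t=0$ and $V$ is constant. As $\phi$ and $d\chi$ take values
in $V$, the lines over the disc lie in one affine 3-plane $\Pi$. The
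interior of the set of $\sigma$ whose line lies in $\Pi$ is then
nonempty. It is also closed, since $M$ is real analytic near some point
of every line. So $M\subseteq\Pi$, and this contradiction proves the
claim.

Now $e=0$ and $\chi_t\equiv J\chi_s$ give \eqref{cr}. These equations
show that every admissible $r_0$ induces the same complex structure, so
it is defined on all of $\Sigma$.

It remains to prove real analyticity. Since $g(\phi,\psi)=0$ we have
$f=-g(\psi,\phi_t)$, and applying $J$ to \eqref{cr} gives
$\phi_s=-J\phi_t$ and $\psi_s=-J\psi_t-g(\psi,\phi_s)\phi$. Therefore,
with $\Delta=\partial_s^2+\partial_t^2$,
\begin{align*}
\Delta\phi&=-2\phi_s\times\phi_t,\\
\Delta\psi&=\phi_t\times\psi_s-\phi_s\times\psi_t
-\bigl(g(\psi,\phi_s)\phi\bigr)_s-\bigl(g(\psi,\phi_t)\phi\bigr)_t.
\end{align*}
Second derivatives enter the last line on the right only through
$\Delta\phi$. So $\Delta(\phi,\psi)$ is a polynomial in $\phi,\psi$ and
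their first derivatives, and $\phi$, $\psi$ and $f$ are real analytic.
\end{proof}

\end{document}
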